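# The Grothendieck spectral sequence is determined by its E₂-term and its abutment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Künzer compared particular constructions of the Grothendieck spectral sequence by connecting their double complexes. We prove that no such connection is needed: any two natural constructions with Grothendieck's $E_2$-term and abutment have isomorphic proper spectral sequences. This holds for left exact functors in general, and separately for groups, Lie algebras, Hopf algebras and topological spaces. We also classify all natural spectral sequences with this $E_2$-term and abutment, and we replace the hypotheses of Künzer's second comparison theorem by a necessary and sufficient condition.

## 1. Introduction

### Known results

Künzer [K] studies the *proper* spectral sequence, a diagram containing the pages from $E_2$ on, the filtered abutment, and the extensions linking them. He proves two comparison theorems for it.

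- **[K, Thm. 31].** For a bifunctor $F$, under acyclicity and balancing hypotheses, the spectral sequence of $G\circ F(X,-)$ at $X'$ is isomorphic to that of $G\circ F(-,X')$ at $X$.
- **[K, Thm. 34].** Let $G$ be a bifunctor and $B$ a resolution of $Y$. Suppose that all $G(B^i,-)$ are exact and that $G(-,I)$ is exact for injective $I$. Then the spectral sequence of $G(Y,-)\circ F$ at $X$ is that of the double complex $G(B,FA)$, for a suitable acyclic resolution $A$ of $X$.

He deduces comparisons for Hopf algebras, groups and Lie algebras. The group case is due to Beyl [Be]. Barnes [Ba] has a general comparison theorem for "spectral sequence constructors", which satisfy axioms at the level of filtered complexes. The most flexible comparison method is Deligne's décalage [D1, D2]. See [CM] for its use with t-structures and [An] for stable ∞-categories.

These results require maps between the underlying filtered objects, or exactness and acyclicity properties of those objects. Künzer motivates his theorems by noting that the $E_2$-terms and abutments are isomorphic a priori. We show that, for natural constructions, this is already sufficient. I know of no earlier result of this kind.

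### Setting

Fix a commutative ring $k$, for example $\mathbb Z$. Abelian categories and the functors between them are $k$-linear. Size issues are handled by universes.

A *situation* is a tuple
$$s=(\mathcal A\xrightarrow{F}\mathcal B\xrightarrow{G}\mathcal C,\ X\in\mathcal A).$$
The categories are abelian, $\mathcal A$ and $\mathcal B$ have enough injectives, $F$ and $G$ are left exact, and $F$ sends injectives to $G$-acyclic objects. The *base* of $s$ is $y=(\mathcal B\xrightarrow{G}\mathcal C)$.

Let $\mathfrak T$ be any one of the following five categories of situations.

**(a) All situations.** A morphism $s\to s'$ consists of exact functors $U:\mathcal A\to\mathcal A'$, $V:\mathcal B\to\mathcal B'$, $W:\mathcal C\to\mathcal C'$, transformations $VF\to F'U$ and $WG\to G'V$, and a map $UX\to X'$. Morphisms that differ by compatible isomorphisms of $U$ and $V$ are identified. Here a "functor" $P$ assigns to $s$ an object or diagram in $\mathcal C$, and to a morphism a map $WP(s)\to P(s')$, respecting identities and composition.

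**(b) Groups.** Surjections $\Gamma\to Q$, with a $k\Gamma$-module.

**(c) Lie algebras.** Surjections $\mathfrak g\to\mathfrak q$ with $k$-free kernel and quotient, with a $\mathfrak g$-module.

**(d) Hopf algebras.** Quotients $H\to H/HN^+$ by normal Hopf subalgebras, with an $H$-module. As in [K, §8.2], antipodes are involutive, the three algebras are $k$-projective, and $H$ is $N$-projective.

**(e) Spaces.** Continuous maps, with a sheaf of $k$-modules on the source.

In (b)–(e) we write a situation as $(f:x\to y,X)$. Then $F=f_*$ is right adjoint to the exact functor $f^*$, the functor $G$ takes invariants or global sections, and $\mathcal C=k\text{-Mod}$. Morphisms are the usual commutative squares with a map of coefficients. We write morphisms of situations in the direction of the induced maps on cohomology.

**Definition.** A *construction* on $\mathfrak T$ is a functor to first quadrant spectral objects (§2), with natural isomorphisms
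$$E_2^{pq}\cong R^pG(R^qF(X)),\qquad h^n\cong R^n(GF)(X),\tag{1}$$
where $h^n$ is the abutment.

We assume no additivity, no exactness, and no compatibility between the isomorphisms (1). Every functorial first quadrant double complex or filtered complex satisfying (1) gives a construction. For such complexes, isomorphisms of spectral objects are the same as isomorphisms of Künzer's proper spectral sequences (Lemma 2.1). We write $\mathrm{Gr}$ for Grothendieck's construction [G].

### New results

**Theorem 1 (uniqueness).** *Any two constructions on $\mathfrak T$ are naturally isomorphic. On each $E_2^{pq}$ and each $h^n$, such an isomorphism is the identification given by (1), multiplied by a unit of $k$. It is unique up to one unit in total degree $0$ and one unit common to all positive total degrees.*

For example, Theorem 1 identifies Grothendieck's spectral sequence of a group extension both with that of the double complex of bar resolutions and with that of the cochain filtration of [HS]. It uses only their naturality, $E_2$-terms and abutments.

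If only the pages are given, uniqueness can fail, and we determine exactly how. Let $\lambda=(\lambda_r^{pq})$ be a family of units of $k$, indexed by $r\ge2$, $p\ge0$, $q\ge r-1$. Let $\mathrm{Gr}^\lambda$ be Grothendieck's spectral sequence with $d_r^{pq}$ replaced by $\lambda_r^{pq}d_r^{pq}$.

**Theorem 2 (classification).** *Let $E$ be a functor from $\mathfrak T$ to convergent first quadrant spectral sequences $(E_r,d_r)_{r\ge2}$, with natural isomorphisms (1). There is a unique $\lambda$ such that $E\cong\mathrm{Gr}^\lambda$ naturally, by an isomorphism that is the identity on the abutment. The functor $E$ comes from a construction if and only if $\lambda_r^{pq}$ depends only on $p+q$.*

The data of a convergent spectral sequence include a finite filtration of each $h^n$ and the isomorphisms of its graded pieces with $E_\infty$. Every $\lambda$ clearly occurs. For $k=\mathbb Z$, the only freedom is thus in the signs of the differentials.

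Theorems 1 and 2 use naturality on all of $\mathfrak T$. Over one fixed base we prove the next two results. Call a functor from $C^{\ge0}(\mathcal B)$ to spectral objects or spectral sequences *row-local* if $E_2^{pq}$ vanishes whenever $H^q$ does and inverts every chain map that $H^q$ inverts.

**Theorem 3 (one differential suffices).** *Let $\mathcal B,\mathcal C$ be arbitrary abelian categories. Let $A,A'$ be row-local functors from $C^{\ge0}(\mathcal B)$ to first quadrant spectral objects in $\mathcal C$. Natural transformations $h^n\to h'^n$ induce canonical maps on all terms. These form a morphism $A\to A'$ if and only if they commute with $d_2$ on complexes concentrated in two adjacent degrees. Every morphism $A\to A'$ arises in this way.*

**Theorem 4 (sharp form of [K, Thm. 34]).** *Let $\mathcal B$ have enough injectives, let $G:\mathcal B\to\mathcal C$ be left exact, and let $T^0\to T^1\to\cdots$ be any complex of additive functors $\mathcal B\to\mathcal C$. For $K\in C^{\ge0}(\mathcal B)$ let $J_K$ be a Cartan–Eilenberg resolution. The following are equivalent.*

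1. *The proper spectral sequences of $T^\bullet K$, filtered by $T$-degree, and of $GJ_K$ are isomorphic, naturally in $K$.*
2. *Their $E_2$-terms $H^pH^q(T^\bullet K)$ and $R^pG(H^qK)$ are isomorphic, naturally in $K$.*

Theorem 4 is a short décalage argument. The main work is in Theorems 1 and 2. We realize every complex functorially as a derived direct image inside $\mathfrak T$ (§4). This lets us truncate situations, and it forces the remaining ambiguities to be scalars (§5).

## 2. Spectral objects

Following [V], a *spectral object* $A$ consists of objects $A^n(a,b)$, for $n\in\mathbb Z$ and $a\le b$ in $\mathbb Z\cup\{\pm\infty\}$, functorial in $(a,b)$. It has connecting maps $\partial$, natural in $a\le b\le c$, giving long exact sequences
$$A^n(a,b)\to A^n(a,c)\to A^n(b,c)\xrightarrow{\partial}A^{n+1}(a,b).$$
We always impose the *first quadrant* condition: $A^n(a,b)=0$ if $b<0$ or $a\ge n$.

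The associated spectral sequence has $E_2^{pq}=A^{p+q}(q-1,q)$, differential $d_2=\partial$, and abutment $h^n=A^n(-\infty,\infty)$. So $A(a,b)$ collects the rows $a<q\le b$. We use two elementary facts.

**(S1)** A morphism that is invertible on the rows $a<q\le b$ of $E_2$ is invertible on $A^*(a,b)$. If these rows vanish, so does $A^*(a,b)$. For finite $a,b$ this follows by induction and the five lemma. The first quadrant condition reduces the infinite cases to the finite ones.

**(S2)** Put $\partial_b^n:A^n(b,\infty)\to A^{n+1}(-\infty,b)$. By naturality, every connecting map is a composite
$$A^n(b,c)\to A^n(b,\infty)\xrightarrow{\partial_b^n}A^{n+1}(-\infty,b)\to A^{n+1}(a,b).$$
Moreover $\partial^n_b=0$ unless $0\le b<n$.

Let $C$ be a filtered complex with $\mathrm{Fil}^0C^n=C^n$ and $\mathrm{Fil}^{n+1}C^n=0$. Its décalage is
$$D_bC^n=\mathrm{Fil}^{n-b}C^n\cap d^{-1}(\mathrm{Fil}^{n+1-b}C^{n+1}),$$
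with $D_{-\infty}C=0$ and $D_\infty C=C$. The spectral object of $C$ is $A^n(a,b)=H^n(D_bC/D_aC)$. The following dictionary is a form of Deligne's décalage.

**Lemma 2.1.** *This spectral object and the proper spectral sequence of $C$ determine each other functorially, and isomorphisms of one correspond to isomorphisms of the other.*

*Proof.* Künzer's term $E(\delta/\beta/\!/\gamma/\alpha)^{+n}$ is the image of
$$H^n(\mathrm{Fil}^{-\gamma}/\mathrm{Fil}^{-\alpha})\to H^n(\mathrm{Fil}^{-\delta}/\mathrm{Fil}^{-\beta}).$$
The indices are extended periodically to include connecting maps. A term is proper if $\alpha<\beta\le\gamma<\delta$, with equality also allowed at infinite indices [K, §3.6].

Call a proper term *basic* if $\beta=\alpha+1$ and $\delta=\gamma+1$, where adding $\pm1$ fixes infinite indices. Comparing cycles and boundaries shows that the basic term with $\beta=a-n$ and $\gamma=b-n$ is $A^n(a,b)$. The maps between basic terms are induced by the identity, are induced by $d$, or are zero. So the basic terms form exactly the diagram $A$.

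Any proper term $E(\delta/\beta/\!/\gamma/\alpha)$ is the image of the map of basic terms
$$E(\gamma+1/\alpha+1/\!/\gamma/\alpha)\to E(\delta/\beta/\!/\delta-1/\beta-1).$$
Indeed, by definition it is a quotient of the first and a subobject of the second. Both basic terms depend monotonically on the indices, so the basic terms determine the whole diagram. ∎

For $K\in C^{\ge0}(\mathcal B)$ put $K(a,b)=\tau_{\le b}K/\tau_{\le a}K$. Here $\tau$ denotes canonical truncation, and $\sigma$ will denote brutal truncation. For a base $y$ define
$$S(y,K)^n(a,b)=\mathbb R^nG(K(a,b)),$$
with the usual connecting maps.

Let $J$ be a Cartan–Eilenberg resolution of $K$, and put $I_b=\mathrm{Tot}\,\tau_{\le b}J$, truncating in the direction of $K$. Then $I_b$ is an injective resolution of $\tau_{\le b}K$, and
$$D_b\,\mathrm{Tot}\,GJ=GI_b.\tag{2}$$
So $S(y,K)$ is the spectral object of $GJ$. In particular $\mathrm{Gr}(s)=S(y,FI)$ for an injective resolution $I$ of $X$.

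## 3. A fixed base

**Lemma 3.1.** *If $A$ is row-local, then $A^n(a,b)(K)\cong h^n(K(a,b))$, naturally in $K$, in $(a,b)$ and in $A$.*

*Proof.* Put $L=K(a,b)$. By (S1) and exactness, all arrows in
$$A^n(a,b)(K)\leftarrow A^n(a,b)(\tau_{\le b}K)\to A^n(a,b)(L)\leftarrow A^n(-\infty,b)(L)\to h^n(L)$$
are invertible. ∎

**Lemma 3.2.** *Let $A,A'$ be row-local and let $0\le b<\infty$. A natural transformation $A^n(b,\infty)\to A'^{\,n+1}(-\infty,b)$ that vanishes on complexes concentrated in degrees $b,b+1$ is zero.*

*Proof.* Consider the chain maps
$$K\leftarrow\sigma_{\ge b}K\to(K^b\to K^{b+1}).$$
The right map is invertible on $H^q$ for $q\le b$, hence on the target functor. So the transformation vanishes on $\sigma_{\ge b}K$. The left map is invertible on $H^q$ for $q>b$, hence on the source functor. So it vanishes on $K$. ∎

**Proof of Theorem 3.** By Lemma 3.1, transformations of abutments extend uniquely to maps $\phi$ on all terms that are natural in $K$ and $(a,b)$. By (S2), $\phi$ is a morphism if and only if all $\partial'^{\,n}_b\phi-\phi\partial^n_b$ vanish. On a complex concentrated in degrees $b,b+1$, the map $\partial^n_b$ is $d_2^{n-b-1,b+1}$. Now apply Lemma 3.2. ∎

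**Proof of Theorem 4.** Only $2\Rightarrow1$ needs proof. Put $\Phi K=\mathrm{Tot}\,T^\bullet K$. Its spectral object is row-local, so $\Phi$ preserves quasi-isomorphisms by (S1).

Taking $K$ in degree zero gives $H^p(T^\bullet)\cong R^pG$. We obtain a natural map $GK\to\Phi K$, which is a quasi-isomorphism when $K$ consists of injectives. Consider the maps of towers indexed by $b$:
$$D_b\Phi K\leftarrow D_b\Phi(\tau_{\le b}K)=\Phi(\tau_{\le b}K)\to\Phi I_b\leftarrow GI_b=D_b\,\mathrm{Tot}\,GJ_K .$$
The first is a quasi-isomorphism by (S1), and the other two by the preceding remarks. The last equality is (2). Passing to the cones of the transition maps gives an isomorphism of spectral objects. It is natural because chain maps lift to Cartan–Eilenberg resolutions. Now apply Lemma 2.1. ∎

**Künzer's theorems.** The hypotheses of [K, Thm. 34] give condition 2 for $T^i=G(B^i,-)$ and the functor $G(Y,-)$. Taking $K=FA$ recovers that theorem.

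The hypotheses of [K, Thm. 31] give quasi-isomorphisms
$$F(X,A')\to\mathrm{Tot}\,F(A,A')\leftarrow F(A,X'),$$
where $A,A'$ are his resolutions of $X,X'$. By (S1), every row-local functor inverts these. His theorem is the case of the functor $S$.

## 4. Realizing complexes by situations

Let $\mathfrak K$ be the category of pairs $(y,K)$, where $y$ is a base of the chosen family and $K\in C^{\ge0}(\mathcal B)$. A morphism is a morphism of bases together with a chain map $VK\to K'$. In (b)–(e), $V$ is restriction or pullback. Let $\mathfrak M\subset\mathfrak K$ be the full subcategory of pairs $(y,M)$ with $M$ in degree zero.

Exact functors commute with truncation. So for a functor on $\mathfrak K$ that is row-local over each base, the isomorphism of Lemma 3.1 is natural on $\mathfrak K$.

A morphism in $\mathfrak T$ is an *equivalence* if it is the identity on the base and is invertible on every $R^qF(X)$. The functors in Theorems 1 and 2 invert equivalences, because their $E_2$-terms do.

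A *resolved situation* is a situation with an injective resolution $X\to I$. Morphisms of resolved situations include a lift $UI\to I'$. Every morphism of situations has such a lift, for any choice of resolutions.

**Proposition 4.1.** *There is a functor $\omega:\mathfrak K\to\mathfrak T$ that preserves bases,*
$$\omega(y,K)=(\mathcal B^+\xrightarrow{\pi_*}\mathcal B\xrightarrow{G}\mathcal C,\ \Omega K),$$
*with the following properties.*

1. *$R\pi_*\Omega K\cong K$ in $D^+(\mathcal B)$, naturally on $\mathfrak K$.*
2. *$y^+=(\mathcal B^+,G\pi_*)$ is a base of the same family, and $(y,K)\mapsto(y^+,\Omega K)$ is a functor $\mathfrak K\to\mathfrak M$. The functor $\pi_*$ has an exact left adjoint, which defines a morphism of bases $y\to y^+$.*
3. *Every resolved situation $(s,I)$ is joined to $\omega(y,FI)$ by a zigzag of equivalences, natural in $(s,I)$.*

*Proof.* We first construct $\omega$ and prove property 1. Property 2 will be clear from the construction.

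**Families (b), (c), (d).** Let $\Lambda=k[t_1^{\pm1},t_2^{\pm1},\dots]$ be the group algebra of $\bigoplus_{\mathbb N}\mathbb Z$. In case (c), use instead the enveloping algebra $\Lambda=k[t_1,t_2,\dots]$ of an abelian Lie algebra. If $H$ is the algebra of the base $y$, let $y^+$ have algebra $H\otimes\Lambda$, and let $\pi$ be the projection. Restriction to $\Lambda$ preserves injectives, since $H$ is $k$-flat. Hence $R^i\pi_*=\mathrm{Ext}^i_\Lambda(k,-)$.

We claim that for every $k$-module $N$,
$$\mathrm{Ext}_\Lambda^i(k,\Lambda\otimes N)=0\quad\text{for all }i\ge0.\tag{3}$$
Put $x_j=t_j-1$, or $x_j=t_j$ in case (c), and put $N_j=\Lambda/(x_1,\dots,x_j)\otimes N$. The sequences
$$0\to N_j\xrightarrow{x_{j+1}}N_j\to N_{j+1}\to0$$
are exact, and $x_{j+1}$ acts as zero on $\mathrm{Ext}_\Lambda(k,-)$. So $\mathrm{Ext}^{i-1}_\Lambda(k,N_{j+1})$ surjects onto $\mathrm{Ext}^i_\Lambda(k,N_j)$. Induction on $i$, for all $j$ at once, proves (3).

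Let $\tilde K=\mathrm{Hom}_k(\Lambda,K)$. Since
$$\mathrm{Ext}^i_\Lambda(k,\mathrm{Hom}_k(\Lambda,N))=\mathrm{Ext}_k^i(k,N),$$
the map $K=\pi_*\tilde K\to R\pi_*\tilde K$ is invertible.

Let $C$ be the direct sum totalization of the bar resolution of $\tilde K$ over $\Lambda$:
$$C^m=\bigoplus_{q-i=m,\ i\ge0}\Lambda^{\otimes(i+1)}\otimes\tilde K^q.$$
The bar resolution has a natural $k$-linear contraction, so $C\to\tilde K$ is a quasi-isomorphism. Define
$$\Omega K=\mathrm{coker}(C^{-1}\to C^0).$$
The algebra $H$ acts on all these objects by functoriality. We have chain maps
$$\tilde K\leftarrow(\Omega K\to C^1\to C^2\to\cdots)\to\Omega K.$$
The middle complex is $\tau_{\ge0}C$, so the left map is a quasi-isomorphism. The right map is onto with kernel $\sigma_{\ge1}C$. This kernel is bounded below, so $R\pi_*$ kills it by (3). Therefore $R\pi_*\Omega K\cong K$. Every map used commutes with chain maps and with restriction of scalars, which gives naturality.

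**Family (e).** Let $\Sigma=\mathbb N\times\{+,-\}$, with $(n,\epsilon)<(m,\epsilon')$ exactly when $n<m$. Give it the topology whose open sets are the upward closed sets. Put $y^+=y\times\Sigma$.

Sheaves on $y^+$ are the same as functors $\mathcal F:\Sigma\to\mathrm{Sh}(y)$. Under this identification $\pi_*=\lim$, and pullback in $y$ acts pointwise. Define a complex $c(\mathcal F)$ by
$$c(\mathcal F)^n=\mathcal F_{(n,+)}\oplus\mathcal F_{(n,-)},\qquad d(u,v)=(u-v,\,u-v),$$
suppressing transition maps. The functor $c$ is exact, commutes with products, and satisfies $H^0c=\pi_*$.

Let $N_{\le t}$ be the functor with value $N$ at the points $\le t$ and value zero elsewhere. Then $c(N_{\le t})$ is $N^2\to\dots\to N^2\to N$, which is homotopy equivalent to $N$ in degree zero. Every $\mathcal F$ embeds in $\prod_t(\mathcal F_t)_{\le t}$, and the embedding splits if $\mathcal F$ is injective. Hence $c$ sends injectives to complexes that are exact in positive degrees.

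For an injective resolution $J$ of $\mathcal F$ we thus get quasi-isomorphisms
$$c(\mathcal F)\to\mathrm{Tot}\,c(J)\leftarrow\pi_*J,\tag{4}$$
compatible with pullback. Let $\Omega K$ have value $K^n$ at $(n,+)$ and zero at $(n,-)$, with transition maps given by $d$. This is a functor on $\Sigma$ because $d^2=0$. Since $c(\Omega K)=K$, property 1 follows.

**Family (a).** Take $\mathcal B^+=C^{\ge0}(\mathcal B)$, $\pi_*=Z^0$ and $\Omega K=K$. The left adjoint of $Z^0$ is the inclusion in degree zero.

For injective $J\in\mathcal B$, the complex $J$ in degree zero and the complexes $J\xrightarrow{1}J$ are injective in $\mathcal B^+$. Every complex embeds in a degreewise finite product of these. So $\mathcal B^+$ has enough injectives, and they are exact in positive degrees. Now (4), with $c=\mathrm{id}$, proves property 1.

**Property 3 for (b)–(e).** For $f:x\to y$ use
$$(f,X)\longrightarrow(f\pi_x,\Omega I)\longleftarrow(\pi_y,\Omega f_*I).$$
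The first arrow is given by $\pi_x$ and the map adjoint to $X=H^0I\cong\pi_{x*}\Omega I$. The second is given by $f^+:x^+\to y^+$ and by applying $\Omega$ to the counit $(y,f_*I)\to(x,I)$.

By property 1, including its naturality, the induced maps on derived direct images to $y$ are the canonical maps
$$Rf_*X\to Rf_*I\leftarrow f_*I.$$
Both are invertible.

**Property 3 for (a).** Let $\mathcal G_F$ be the gluing category of triples $(M\in\mathcal B,\ X\in\mathcal A,\ M\to FX)$. Since $F$ is left exact, $\mathcal G_F$ is abelian and its projections $\rho_1,\rho_2$ to $\mathcal B,\mathcal A$ are exact. There is a tautological transformation $\rho_1\to F\rho_2$.

For injectives $J\in\mathcal B$ and $J'\in\mathcal A$, the object $(J,0,0)\oplus(FJ',J',1)$ is injective, by adjunction. Every object embeds in one of these. So $\mathcal G_F$ has enough injectives, and $\rho_1$ sends them to $G$-acyclic objects. Over the base $y$ we therefore have morphisms of situations
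$$(\mathcal A,F,X)\to(\mathcal A^+,FZ^0,I)\leftarrow(\mathcal G_F^+,\rho_1Z^0,(FI,I,1))\to(\mathcal B^+,Z^0,FI).$$
They are induced by the inclusion in degree zero, by $\rho_2$ and by $\rho_1$. By property 1 they induce the canonical isomorphisms
$$RF(X)\to RF(I)\leftarrow FI=FI.$$
The zigzag is natural, because a morphism of situations induces the exact functor $\mathcal G_F\to\mathcal G_{F'}$, $(M,X)\mapsto(VM,UX)$, compatibly with the projections. ∎

**Corollary 4.2.** *Let $P,P'$ be functors on $\mathfrak T$ that invert equivalences. A natural transformation $P\to P'$ is determined by its restriction along $\omega$. Conjugating an isomorphism $P\omega\cong P'\omega$ by the zigzags gives an isomorphism $P\cong P'$.*

*Proof.* The first claim follows from property 3. The conjugated isomorphism is natural in resolved situations. Lifting identity morphisms shows that it does not depend on the resolution. Lifting arbitrary morphisms shows that it is natural on $\mathfrak T$. ∎

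Property 1 also gives $\mathrm{Gr}\circ\omega\cong S$.

## 5. Natural endomorphisms are scalars

**Lemma 5.1.** *Let $n,p,q\ge0$. There is $(y,M)\in\mathfrak M$ with $\mathrm{End}(R^nG(M))=k$. Every natural endomorphism of each of the following functors is multiplication by a unique element of $k$:*

1. *$\mathbb R^nG(K)$ on $\mathfrak K$;*
2. *$R^nG(M)$ on $\mathfrak M$;*
3. *$R^n(GF)(X)$ and $R^pG(R^qF(X))$ on $\mathfrak T$.*

*Proof.* We first find $(y_0,M_0)\in\mathfrak M$ with two properties: $\mathrm{End}(G_0M_0)=k$, and for each $(y,Z)\in\mathfrak M$ the morphisms $(y_0,M_0)\to(y,Z)$ induce a jointly epimorphic family of maps into $GZ$.

In (b)–(e), take the trivial group, Lie algebra or Hopf algebra, or the one-point space, and take $M_0=k$.

In (a), we use Adelman's theorem [Ad]; see also [St]. It says that an additive category $\mathcal P$ embeds fully in an abelian category $\mathrm{Ad}(\mathcal P)$ with enough injectives, and that every additive functor from $\mathcal P$ to an abelian category extends, up to isomorphism, to an exact functor on $\mathrm{Ad}(\mathcal P)$. The objects of $\mathrm{Ad}(\mathcal P)$ are composable pairs of arrows and the extension takes their homology, so $k$-linearity is preserved. (Posur [P] uses this category to prove a uniqueness property of the connecting map in the snake lemma.)

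Let $\mathcal P$ be the category of finitely generated free $k$-modules. Let $G_0$ be the identity of $\mathrm{Ad}(\mathcal P)$, and let $M_0=k$. Given $(y,Z)$, choose an exact functor $\Theta:\mathrm{Ad}(\mathcal P)\to\mathcal G_G$ with $\Theta M_0\cong(GZ,Z,1)$. Then $V=\rho_2\Theta$ and $W=\rho_1\Theta$ define a morphism $(y_0,M_0)\to(y,Z)$ for which $WM_0\to GZ$ is invertible.

*Part 1.* A natural endomorphism acts on $\mathbb R^nG_0(M_0[-n])=G_0M_0$ by a unique scalar $c$. Let $K\to I$ be an injective resolution, and put $Z=Z^nI$. By left exactness, $Z[-n]\to I$ induces an epimorphism $GZ\to\mathbb R^nG(I)$. Naturality along
$$(y_0,M_0[-n])\to(y,Z[-n])\to(y,I)\leftarrow(y,K)$$
shows that the endomorphism is $c$ at $(y,K)$.

*Part 2.* By Proposition 4.1,
$$R^n(G\pi_*)(\Omega K)\cong\mathbb R^nG(K)$$
naturally on $\mathfrak K$. Taking $(y,K)=(y_0,M_0[-n])$ proves the first assertion of the lemma.

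By part 1, a natural endomorphism on $\mathfrak M$ is a single scalar on all the pairs $(y^+,\Omega K)$. The morphism $(y,M)\to(y^+,\Omega M)$ adjoint to $M\cong\pi_*\Omega M$ is invertible on $R^nG$. So the endomorphism is that scalar everywhere.

*Part 3.* Restrict along $\omega$, using Corollary 4.2. The first functor becomes that of part 1. The second becomes $R^pG(H^qK)$, and the maps $K\leftarrow\tau_{\le q}K\to(H^qK)[-q]$ reduce it to part 2. ∎

We will use the following test complexes. For $(y,M)\in\mathfrak M$ and $0\le b<c$, choose an injective resolution $I$ of $M$ and put
$$L_M^{b,c}=(I^0\to\dots\to I^{c-b}),\quad\text{placed in degrees }b,\dots,c.$$

**(L1)** Its cohomology lies in degrees $b$ and $c$, and $H^b=M$. Also $\mathbb R^mG(L_M^{b,c})=0$ for $m>c$.

**(L2)** Every morphism in $\mathfrak M$ lifts to these complexes, for any choice of resolutions.

**(L3)** Suppose $N$ is concentrated in degrees $b,\dots,c$ and is exact strictly between them. Then there is a chain map $N\to L^{b,c}_{H^bN}$ inducing the identity on $H^b$.

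The first statement is immediate. The other two are the usual lifting property of injective resolutions.

## 6. Proof of Theorem 1

Let $A$ be a construction. It suffices to compare $A$ with $\mathrm{Gr}$. By Corollary 4.2, it is enough to show that $A\omega\cong S$.

By (1) and Proposition 4.1, the functor $A\omega$ is row-local with abutment $\mathbb R^nG(K)$. Lemma 3.1 identifies its terms with those of $S$, compatibly with all maps except possibly the connecting maps. Thus the terms of $S$ carry two natural exact systems of connecting maps: the standard system $\partial$, and the system $\partial'$ coming from $A\omega$.

**Step 1. For $0\le b<n$ there is a unit $\mu_{n,b}$ with $\partial'^{\,n}_b=\mu_{n,b}\,\partial^n_b$.**

Evaluate at $L=L_M^{b,b+1}$. Both maps have target $R^{n+1-b}G(M)$. Both are epimorphisms, since $h^{n+1}(L)=0$ by (L1). They have the same kernel, namely the image of $h^n(L)$. Hence $\partial'^{\,n}_b=u_M\partial^n_b$ for a unique automorphism $u_M$ of $R^{n+1-b}G(M)$.

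By (L2), $u$ is independent of choices and natural on $\mathfrak M$. By Lemma 5.1 it is a unit $\mu_{n,b}$.

Let $N$ be any complex concentrated in degrees $b,b+1$. The map of (L3) is invertible on $S^{n+1}(-\infty,b)$. So $\partial'^{\,n}_b-\mu_{n,b}\partial^n_b$ vanishes at $N$. By Lemma 3.2 it vanishes everywhere.

**Step 2. The unit $\mu_{n,b}$ does not depend on $b$.**

Suppose $b+1<n$. Evaluate at $L_M^{b,n}$, choosing $(y,M)$ with $\mathrm{End}(R^{n+1-b}G(M))=k$. Consider the structure maps
$$\rho:S^n(b,\infty)\to S^n(b+1,\infty),\qquad \iota:S^{n+1}(-\infty,b)\to S^{n+1}(-\infty,b+1).$$
Naturality in the indices gives $\iota\partial_b^n=\partial_{b+1}^n\rho$, and likewise for $\partial'$. Hence
$$(\mu_{n,b}-\mu_{n,b+1})\,\iota\,\partial_b^n=0.$$
The map $\iota$ is invertible, because $H^{b+1}(L_M^{b,n})=0$. By (L1), $\partial_b^n$ is an epimorphism onto $R^{n+1-b}G(M)$. Therefore $\mu_{n,b}=\mu_{n,b+1}$. Write $\mu_n$ for the common value.

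**Step 3. Rescaling.**

Put $c_0=c_1=1$ and $c_{n+1}=\mu_nc_n$ for $n\ge1$. Let $\phi$ be multiplication by $c_n$ in total degree $n$. Then $\partial'\phi=\phi\partial$, by (S2). So $\phi$ is a natural isomorphism $S\to A\omega$.

**The remaining assertions.** The description of an isomorphism on $E_2^{pq}$ and $h^n$ is Lemma 5.1(3).

By Lemmas 5.1 and 3.1 and Corollary 4.2, an automorphism of $\mathrm{Gr}$ is multiplication by some unit $c_n$ in each total degree $n$. It commutes with the connecting maps exactly when $(c_{n+1}-c_n)\partial^n_b=0$ for all $n,b$. For $n=0$ this imposes nothing. For $n\ge1$, evaluating at $L_M^{0,1}$ with $\mathrm{End}(R^{n+1}G(M))=k$ gives $c_{n+1}=c_n$. ∎

## 7. Proof of Theorem 2

We compare $E\omega$ with the spectral sequence of $S$. Both are row-local functors on $\mathfrak K$ with abutment $h^n=\mathbb R^nG$. Write $n=p+q$, and write $E_r=Z_r/B_r$ with $B_r\subset Z_r\subset E_2$.

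**Step 1. The abutment functor determines everything except the differentials.**

Consider any row-local functor to convergent first quadrant spectral sequences. A morphism invertible on the rows $q-r+2,\dots,q$ of $E_2$ is invertible on $Z_r^{*,q}$. A morphism invertible on the rows $q,\dots,q+r-2$ is invertible on $B_r^{*,q}$. These two facts follow by simultaneous induction on $r$, because the map
$$Z_r^{pq}\to E_2^{p+r,q-r+1}/B_r$$
given by $d_r$ has kernel $Z_{r+1}$ and image $B_{r+1}/B_r$.

The complex $K(q-1,q)$ has only one row. Hence row-locality and convergence give
$$E_2^{pq}(K)\cong h^n(K(q-1,q)).\tag{5}$$
To compute $Z_r^{pq}$ we may replace $K$ by $K(q-r+1,q)$. There $Z_r^{pq}$ is the image of the edge map $h^n\to E_2^{pq}$. To compute $B_r^{pq}$ we may replace $K$ by $K(q-1,q+r-2)$. There $B_r^{pq}$ is the kernel of the edge map $E_2^{pq}\to h^n$. Naturality of edge maps now gives
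$$Z_r^{pq}=\mathrm{im}\big(h^n(K(q-r+1,q))\to h^n(K(q-1,q))\big),$$
$$B_r^{pq}=\ker\big(h^n(K(q-1,q))\to h^n(K(q-1,q+r-2))\big).$$

The map $\tau_{\le q}K\to K$ is invertible on $Z_\infty$ in the rows $\le q$, so it is epimorphic on $E_\infty$ in those rows. Since the filtrations are finite,
$$\mathrm{Fil}^ph^n(K)=\mathrm{im}\big(h^n(\tau_{\le q}K)\to h^n(K)\big).$$
By naturality, the map $\mathrm{Fil}^ph^n\to E_\infty^{pq}$ is induced by $\tau_{\le q}K\to K(q-1,q)$.

Thus our two functors have the same pages, filtrations and convergence isomorphisms. Their differentials, $d_r$ for $S$ and $d_r'$ for $E\omega$, have the same kernels and images. Consequently
$$d_r'^{\,pq}=\theta\, d_r^{pq}$$
for a natural automorphism $\theta$ of the functor $\mathrm{im}\,d_r^{pq}$ on $\mathfrak K$.

**Step 2. The automorphism $\theta$ is a scalar.**

Put $b=q-r+1$. We may assume $b\ge0$ and $p\ge0$, since otherwise $d_r^{pq}=0$.

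*Test complexes.* By (L1), $\mathrm{im}\,d_r^{pq}$ equals $R^{p+r}G(M)$ at $L_M^{b,q}$. By (L2) and Lemma 5.1, $\theta$ is a single unit $\lambda=\lambda_r^{pq}$ on all these complexes.

*Complexes with no cohomology strictly between $b$ and $q$.* For such $K$, the object $\mathrm{im}\,d_r^{pq}$ is a subobject of $R^{p+r}G(H^bK)$. It is unchanged on replacing $K$ by $\tau_{\ge b}\tau_{\le q}K$. The map of (L3) embeds it in the corresponding object for a test complex. So $\theta=\lambda$ at $K$.

*Arbitrary complexes.* We may assume $K=\tau_{\le q}K$. Put $K'=\tau_{\ge b+1}K$. As in the proof of Lemma 5.1, there is a morphism $Z[-n]\to K'$ in the derived category that is epimorphic on $\mathbb R^nG$. Represent it by chain maps
$$Z[-n]\leftarrow P\to K',$$
the first being a quasi-isomorphism. Since $K'$ vanishes above degree $q$, the second map factors through the quotient $\sigma_{\le q}P$. Since $q\le n$, this quotient has cohomology only in degree $q$. We obtain $N\in\mathcal B$ and a morphism $N[-q]\to K'$ that is epimorphic on $\mathbb R^nG$.

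Complete the composite $N[-q]\to K'\to(\tau_{\le b}K)[1]$ to a triangle
$$\tau_{\le b}K\to L\to N[-q]\to(\tau_{\le b}K)[1].$$
It maps to the truncation triangle of $K$. The resulting morphism $L\to K$ is represented by a roof in $C^{\ge0}(\mathcal B)$, so it commutes with $\theta$.

By the formula for $Z_r$ in Step 1, the map
$$R^pG(N)=Z_r^{pq}(L)\to Z_r^{pq}(K)$$
is an epimorphism. Hence so is the map on $\mathrm{im}\,d_r^{pq}$. The complex $L$ has no cohomology strictly between $b$ and $q$. So $\theta=\lambda$ at $L$, and therefore at $K$.

We have shown that $E\omega\cong\mathrm{Gr}^\lambda\omega$, by an isomorphism that is the identity on abutments. Corollary 4.2 gives $E\cong\mathrm{Gr}^\lambda$. This is again the identity on abutments, because (1) is natural along the zigzags.

**Step 3. Uniqueness of $\lambda$.**

An isomorphism $\mathrm{Gr}^\lambda\to\mathrm{Gr}^{\lambda'}$ acts on $h^n$ by a unit $c_n$, by Lemma 5.1. By (5) it acts on $E_2^{pq}$ by $c_{p+q}$. Evaluating at $\omega(y,L_M^{b,q})$ with $\mathrm{End}(R^{p+r}G(M))=k$ gives
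$$c_{p+q}\,\lambda_r'^{\,pq}=c_{p+q+1}\,\lambda_r^{pq}.\tag{6}$$
If the isomorphism is the identity on abutments, then $\lambda=\lambda'$.

If $\mathrm{Gr}^\lambda$ comes from a construction, it is isomorphic to $\mathrm{Gr}$ by Theorem 1. Then (6) shows that $\lambda_r^{pq}$ depends only on $p+q$. Conversely, such a family is realized by rescaling the connecting maps of $\mathrm{Gr}$ in each total degree. ∎

## 8. The hypotheses of Theorem 1 are needed

Take $k=\mathbb Z$.

**The abutment.** The functor $s\mapsto S\big(y,\bigoplus_qR^qF(X)[-q]\big)$ has the correct $E_2$-term, but all its differentials vanish.

**The spectral object.** Change only the sign of $d_4^{0,3}$ in $\mathrm{Gr}$. The result satisfies (1). It is not naturally isomorphic to $\mathrm{Gr}$, even if abutments are ignored. Indeed, by Lemma 5.1 an isomorphism would act on $E_2^{pq}$ by signs $e^{pq}$. Commuting with $d_3^{0,3}$, $d_2^{1,2}$ and $d_3^{1,2}$ forces $e^{03}=e^{31}=e^{12}=e^{40}$. Commuting with $d_4^{0,3}$ forces $e^{03}=-e^{40}$.

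**Naturality in the base.** Fix $Q=\mathbb Z/5$ and $G=(-)^Q$. A connecting map of $S$ is zero unless $b<n$. In that case its target is built from subquotients of groups $H^p(Q,-)$ with $p\ge2$, so it is killed by a power of $5$. Replacing every $\partial$ by $2\partial$ therefore preserves exactness. This gives a row-local functor on $C^{\ge0}(\mathbb ZQ\text{-Mod})$ with the same $E_2$-term and abutment as $S$.

By Yoneda's lemma, the natural automorphisms of $\mathbb R^nG=\mathrm{Hom}_D(\mathbb Z[-n],-)$ are $\pm1$. By Lemma 3.1, an isomorphism between the two functors would give $2\partial_0^1=\pm\partial_0^1$. This fails at $L_{\mathbb Z}^{0,1}$, where $\partial^1_0$ maps onto $H^2(Q,\mathbb Z)=\mathbb Z/5$. So over a fixed base, the condition on $d_2$ in Theorem 3 cannot be omitted.
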